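# Irreducible $A_1$ Subgroups of Exceptional Algebraic Groups over Imperfect Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas classified the irreducible $A_1$ subgroups of the exceptional groups over algebraically closed fields. We extend the classification to all separably closed fields of odd characteristic. Eight new families appear, in characteristics 3 and 5. In every characteristic, including 2, we give a normal form and determine exactly when new subgroups occur.

## 1 Introduction

Let $G$ be a semisimple group over a separably closed field $k$ of characteristic $p>0$. Following Serre [Se], a smooth $k$-subgroup is *$k$-irreducible* if no proper parabolic $k$-subgroup contains it. It is *absolutely irreducible* if this remains true over $\bar k$.

For exceptional $G$ and $k=\bar k$, Thomas [T1, Theorem 1] classified the irreducible $A_1$ subgroups, completing work of Lawther–Testerman and Amende. He later treated all connected irreducible subgroups [T2]. Over other fields, McNinch and Testerman [MT] described the geometrically completely reducible $A_1$ subgroups in very good characteristic. Examples in characteristic 2 show that the rational and geometric notions can differ [BMRT, U, BLU]. In this paper we classify the $k$-irreducible $A_1$ subgroups for all odd $p$, good or bad.

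The new subgroups come from twisting by $\mu_p$, a device familiar from the work of Tits and Gille on unipotent elements [Gi]. Let $G$ be adjoint and let $M<G$ be one of
$$A_1\tilde A_1<G_2\ (p=2),\quad A_2\tilde A_2<F_4,\ A_2^3<E_6,\ A_2^4<E_8\ (p=3),\quad A_4^2<E_8\ (p=5).\tag{$*$}$$
The centre of $M$ is $D\cong\mu_p^d$, where $d=2$ for $A_2^4$ and $d=1$ otherwise. Over $\bar{\mathbb F}_p$, fix a principal homomorphism $\tau_1:\mathrm{SL}_2\to M$ and commuting cocharacters $\nu_1,\dots,\nu_d$ of $M$ identifying $\mu_p^d$ with $D$. For $a\in(k^*)^d$ put
$$\tau_a=\mathrm{Int}\Big(\prod_i\nu_i(a_i^{1/p})\Big)\circ\tau_1 .$$
This is defined over $k$, since every root of $M$ is divisible by $p$ on each $\nu_i$.

**Theorem 1.** *Let $G$ be an adjoint exceptional group over a separably closed field $k$ of odd characteristic, and let $X$ be a $k$-irreducible subgroup $A_1$. Then exactly one of the following holds.*

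1. *$X$ is absolutely irreducible, and so is $G(\bar k)$-conjugate to a subgroup $X_0$ in the tables of* [T1]. *If $Z$ is the centraliser scheme of $X_0$, the $G(k)$-classes of such $X$ correspond to the orbits of $Z(\bar k)$ on $\mathrm{Hom}(X^*(Z^\circ),k^*/k^{*p})$.*
2. *$X$ is $G(k)$-conjugate to exactly one subgroup in Table 1.*

*Every subgroup in Table 1 is $k$-irreducible and is not absolutely irreducible.*

**Table 1.** The $k$-irreducible $A_1$ subgroups that are not absolutely irreducible ($p$ odd).

| ID | $G$ | $p$ | Embedding | Parameters besides the twists |
|---|---|---|---|---|
| 1 | $F_4$ | 3 | $\tau_a$ | $\langle a\rangle$ |
| 2 | $E_6$ | 3 | $\tau_a$ | $\langle a\rangle$ |
| 3 | $E_7$ | 3 | $A_1F_4$ via $(1^{[r]},\tau_a^{[s]})$; $rs=0$, $r\ne s$ | $\langle a\rangle$ |
| 4 | $E_8$ | 3 | $A_1\tilde A_1F_4<G_2F_4$ via $(1^{[r]},1^{[s]},\tau_a^{[t]})$; $rst=0$, $s\notin\{r,t\}$ | $\langle a\rangle$ |
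| 5 | $E_8$ | 3 | $A_2E_6$ via $(2^{[r]},(g_b\tau_a)^{[s]})$; $rs=0$, $r\neq s$ | $\langle a\rangle$; $b\in k^*/K_a^{*3}$ up to inversion |
| 6 | $E_8$ | 3 | $\tau_{(a,b)}$ | $\mathrm{dlog}\,a\wedge\mathrm{dlog}\,b\in\Omega^2_k\setminus\{0\}$ up to sign |
| 7 | $E_8$ | 3 | $\tau_a\cdot\eta_{a,x}^{[r]}$; $r>0$ | $\langle a\rangle$; $x\in k\oplus k$ |
| 8 | $E_8$ | 5 | $\tau_a$ | $\langle a\rangle$ |

Here $\langle a\rangle$ runs over the subgroups of order $p$ in $k^*/k^{*p}$, with one generator chosen for each, and $K_a=k(a^{1/3})$. In rows 3, 4, 5 and 7, $\tau_a$ is the homomorphism into $F_4<E_6$. The element $g_b$ of the adjoint group $E_6(k)$ has class $b$ in $H^1(k,\mu_3)=k^*/k^{*3}$. The homomorphisms $\eta_{a,x}$ are constructed in Lemma 8.3, and $Z^\circ$ is determined at the end of Section 8.

The proof rests on two results that hold for all types and all $p$. Call a non-trivial homomorphism $\theta:\mathrm{SL}_2\to G$ *basic* if its image lies in a Levi $k$-subgroup $L$ and $d\theta(\mathfrak{sl}_2)$ lies in no proper parabolic $k$-subalgebra of $\mathrm{Lie}(L)$.

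**Theorem 2.** *A homomorphism $\phi:\mathrm{SL}_2\to G$ has $k$-irreducible image if and only if*
$$\phi=\theta_1^{[r_1]}\cdots\theta_n^{[r_n]},\qquad r_1<\dots<r_n,$$
*for commuting basic homomorphisms $\theta_i$ whose images generate a $k$-irreducible subgroup. The $\theta_i$ and $r_i$ are determined by $\phi$.*

This is modelled on the tensor product theorems of [LS1] and [MT] in good characteristic.

**Theorem 3.** *Let $\theta$ be basic, with Levi subgroup $L$. Then $\theta$ is a distinguished optimal homomorphism into a semisimple subsystem $k$-subgroup $M$ of maximal rank in $L'$.*

1. *If $p=2$, then $M$ has type $A_1^n$ and $\theta$ is diagonal, without field twists.*
2. *If $p$ is odd, then $M$ meets each simple factor of $L$ in the whole factor, or in $A_2<G_2$ with $p=3$, or as in $(*)$.*

The first corollary says exactly when the tables of [T1] remain complete.

**Corollary 1.** *Let $k$ be imperfect and $G$ exceptional. Some $k$-irreducible subgroup $A_1$ fails to be absolutely irreducible if and only if $p=2$ and $G\ne E_6$, or $p=3$ and $G\neq G_2$, or $p=5$ and $G=E_8$.*

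**Corollary 2.** *Let $p=2$. Then $E_6$ has no $k$-irreducible subgroup $A_1$. In $G_2$, those that are not absolutely irreducible are the images of the $\tau_a$, with one class for each $a\neq1$ in $k^*/k^{*2}$.*

The last corollary explains why separably closed fields are the essential case.

**Corollary 3.** *Let $G$ be simple over any field $k'$ of odd characteristic, and let $X$ be a $k'$-subgroup of type $A_1$ lying in no proper parabolic $k'$-subgroup. Over the separable closure, $X$ is irreducible in a Levi subgroup $L$. Either it is absolutely irreducible in $L$, or its projection to a simple adjoint quotient of $L$ is in Table 1.*

For $p=2$ and $G=F_4,E_7,E_8$ we obtain the normal form of Theorems 2 and 3, but we do not list the conjugacy classes.

## 2 Notation

Unless stated otherwise, subgroups, homomorphisms and cocharacters are defined over $k$, and conjugacy is under $G(k)$. Put $k_0=\bar{\mathbb F}_p\subset k$ and $\mathfrak g=\mathrm{Lie}(G)$, and let $\Phi$ be the root system. We fix an invariant inner product, with roots of squared length 2 in type $E$. A cocharacter $\nu$ defines a parabolic subgroup $P(\nu)$. We write $C^0(Z)$ for the identity component of the Zariski closure of $C_G(Z)(k)$; it is smooth.

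Let $H=\mathrm{SL}_2$, with upper triangular subgroup $B$, root elements $u(t)\in B$ and Frobenius map $F$. Put $\phi^{[r]}=\phi\circ F^r$. The simple, Weyl and tilting $H$-modules are $n$, $W(n)$ and $T(n)$. To $\phi:H\to G$ we attach its image $X$, its cocharacter $\lambda$, the images $e,f$ of the standard root vectors, and $\mathfrak s=d\phi(\mathfrak{sl}_2)$. The $\lambda$-weight spaces of a module $V$ are $V(i)$. Note that $e^{[p]}=0$.

The root system $\Phi_M$ of a subsystem subgroup is always taken to be closed. For $0\ne\chi\in\mathbb Z\Phi/\mathbb Z\Phi_M$, let $\mathfrak g_\chi$ be the sum of the root spaces in the coset $\chi$. A homomorphism $H\to M$ is *distinguished optimal* if $p$ is good for $M$, the element $e$ is distinguished in $\mathrm{Lie}(M)$ over $\bar k$, and $\lambda$ is associated with $e$. In type $A$ this means principal. A basic homomorphism is *exotic* if $\mathfrak g(2p)\ne0$.

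For $M$ in $(*)$, the principal homomorphisms form a torsor under $M/D$. Hence their $M(k)$-classes are represented by the $\tau_a$ with $a\in H^1(k,D)=(k^*/k^{*p})^d$. The group $N_G(M)$ induces $\mathrm{GL}_d(\mathbb F_p)$ on $D$ [Ca], and acts accordingly on $a$. The homomorphism $\tau_a$ into $E_6$ may be taken to be the one into $F_4<E_6$.

## 3 Preliminaries

Let $Z$ be a subgroup of $G$ or a subspace of $\mathfrak g$. The proper parabolic subgroups that contain $Z$, or whose Lie algebras do, form a convex subcomplex $\Sigma(Z)$ of the building of $G(k)$. Call $Z$ *$k$-cr* if each member of $\Sigma(Z)$ has an opposite in $\Sigma(Z)$. Each member is then $P(\nu)$ for some $\nu$ centralising $Z$.

Part (i) below is the centre theorem of Mühlherr–Tits, Leeb and Ramos-Cuevas. Its use in rationality questions follows [BMR].

**Theorem 3.1** ([RC], [Se, Proposition 2.5]).

(i) *If $Z$ is not $k$-cr, some member of $\Sigma(Z)$ is fixed by every automorphism of the building that stabilises $\Sigma(Z)$.*

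(ii) *If $Z$ is $k$-irreducible in a Levi subgroup, then $Z$ is $k$-cr.*

**Lemma 3.2.** *Let $Y$ be $k$-irreducible. Every $Y$-stable subspace of $\mathfrak g$ is $k$-cr. Moreover, $Y$ normalises no non-trivial split unipotent subgroup, and fixes no non-zero nilpotent element of a Borel $k$-subalgebra.*

*Proof.* The first claim follows from Theorem 3.1(i). A split unipotent subgroup lies in a Borel $k$-subgroup. So the objects in the second claim, being $k$-cr by the same theorem, would lie in a torus or its Lie algebra. ∎

**Lemma 3.3.**

(i) *A homomorphism $\phi:H\to G$ is determined by $\phi|_B$. We have $\mathfrak g^X=\mathfrak g^{\phi(B)}$, and any reductive subgroup containing $\phi(B)$ contains $X$.*

(ii) *Let $\beta:B\to G$ have all weights on $\mathfrak g$ at most $2p$. The homomorphisms $B\to G$ with the same $\lambda$ and $e$ are given by $u(t)\mapsto\beta(u(t))\exp(t^px)$ for $x\in\mathfrak g(2p)$. Here $\exp$ identifies $\mathfrak g(2p)$ with the corresponding central subgroup of $R_u(P(\lambda))$.*

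*Proof.* Part (i) holds because every morphism from $H/B$ to an affine variety is constant. For (ii), filter $R_u(P(\lambda))$ by weights. In the first layer where two homomorphisms differ, their difference is additive and equivariant for the torus. So it is $t\mapsto t^{p^j}x$ with $x\in\mathfrak g(2p^j)$, and $j\neq0$ if the differentials agree. ∎

The next two lemmas collect known results.

**Lemma 3.4.** *Let $M$ be simple over $\bar k$, and let $e\in\mathrm{Lie}(M)$ satisfy $e^{[p]}=0$.*

(i) *If $e$ is distinguished, then $p$ is good, or $(M,p)=(G_2,3)$, or $(M,p)=(B_2,2)$ and $e$ is regular in the long root subgroup $A_1^2$.*

(ii) *Let $p$ be good and let $\mu$ be associated with $e$. Then $(\mu,e)$ comes from a homomorphism $H\to M$, whose weights on $\mathrm{Lie}(M)$ are at most $2p-2$. If $M$ is simply connected, $\mathrm{ad}\,e$ is injective in negative weights. If $M$ is adjoint and $e$ is distinguished, the centraliser of $(\mu,e)$ is étale.*

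Part (i) is read from Hesselink's normal forms and the lists of classes in [LS2, Chapters 5 and 22], together with the Jordan blocks in [St2]. For (ii) see [Mc], [MT, §2] and [Ja, §5].

**Lemma 3.5** ([CGP, §§2.3, 3.1, 5.1, B.4]).

(i) *Let $J$ be smooth, connected and affine, with no non-trivial normal split unipotent subgroup. The non-zero weights of a maximal torus on $\mathrm{Lie}(J)$ form a root system. Those occurring in a smooth connected normal subgroup $C$ form a union of irreducible components, and their coroots lie in $C$.*

(ii) *Every central extension of $\mathrm{SL}_2$ by a commutative affine group scheme of finite type splits.*

## 4 Strategy for the proof of Theorem 1

The method of [T1] descends through reductive maximal subgroups. We have no such overgroup to start from, since $X$ may lie in a parabolic subgroup over $\bar k$. Instead we separate the field twists (Section 5) and find subgroups $\mu_p$ centralising each factor (Section 6). A torus in a non-smooth centraliser need not descend to $k$, but the Lie algebra of that centraliser still has toral elements over $k$. Section 7 classifies the $\tau_a$, and Section 8 determines which factors can accompany them.

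## 5 Proof of Theorem 2: separating the field twists

**Lemma 5.1.** *Let $\phi:H\to G$ have $d\phi\ne0$. Suppose that $XY$ is $k$-irreducible for some smooth connected $Y$ centralising $X$, and put $C=C^0(\mathfrak s)$.*

(i) *There is a unique $\theta:H\to G$ centralising $C$ with $d\theta=d\phi$. We have $\phi=\theta\cdot\psi^{[1]}$ for some $\psi:H\to C$.*

(ii) *The homomorphism $\theta$ is basic, with Levi subgroup $C_G(S)$ for any maximal torus $S$ of $C$. Every member of $\Sigma(\mathfrak s)$ contains $\theta(H)$.*

(iii) *If $\phi$ is basic, or if $\mathrm{ad}\,f$ is injective on $\mathfrak g(2p^j)$ for all $j\ge1$, then $\phi=\theta$.*

*Proof.* (i) The group $J=XC$ contains $XY$, so Lemma 3.5(i) applies to it by Lemma 3.2. As $\lambda$ does not fix $e$, the quotient $J/C$ has type $A_1$. Its root $\alpha$ is a root of $J$ that is trivial on a maximal torus of $C$. Hence $\alpha$ is orthogonal to the roots of $C$, and $\alpha^\vee$ centralises $C$.

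The conjugates of $\alpha^\vee(\mathbb G_m)$ therefore generate a subgroup that centralises $C$ and is a central extension of $J/C$. By Lemma 3.5(ii), the map $H\to J/C$ lifts to a homomorphism $\theta$ into this subgroup. Then $\psi'=\theta^{-1}\phi$ is a homomorphism $H\to C$. The image of $d\psi'=d\phi-d\theta$ is fixed by $C$, whereas its root vectors have weights $\pm2$ for a cocharacter of $C$. So $d\psi'=0$ and $\psi'=\psi^{[1]}$.

If $\theta'$ has the same properties as $\theta$, then $\theta(h)^{-1}\theta'(h)$ centralises both $\mathfrak s$ and $C$. It defines a homomorphism from $H$ to the centre of $C$, which must be trivial.

(ii) By Lemma 3.2, $\mathfrak s$ is $k$-cr. If $\mathfrak s$ were reducible in $C_G(S)$, it would therefore be centralised by a torus of dimension greater than $\dim S$. Each member of $\Sigma(\mathfrak s)$ is $P(\nu)$ with $\nu$ in $C$, and so contains $\theta(H)$.

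(iii) If $\phi$ is basic with Levi subgroup $L$, the maximal central torus of $L$ is a maximal torus of $C$. It commutes with $\phi$ and $\theta$, so $\psi(H)$ lies in a Cartan subgroup of $C$ and is trivial. In general, if $\psi\neq1$, write $\psi^{[1]}=\psi_0^{[j]}$ with $d\psi_0\ne0$. The positive root vector of $\psi_0$ then lies in $\mathfrak g(2p^j)$ and commutes with $f$. ∎

*Proof of Theorem 2.* Suppose that $X$ is $k$-irreducible. Remove a power of $F$ and apply Lemma 5.1. Repeat with $\psi$, taking for $Y$ the product of the factors already found. Since $Y\le C$, all the factors commute. Their cocharacters are non-zero and pairwise orthogonal, because the Weyl element of one factor negates its own cocharacter and fixes the others. So the process stops.

Conversely, let $\phi$ have the stated form and let a parabolic subgroup $P$ contain $X$. Its Lie algebra contains $d\theta_1(\mathfrak{sl}_2)$, so $P$ contains $\theta_1(H)$ by Lemma 5.1. By induction $P$ contains every $\theta_i(H)$, so $P=G$. Finally, $\phi$ determines $r_1$ and $d\theta_1$, hence $\theta_1$, and uniqueness follows by induction. ∎

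Conjugacy of homomorphisms $\phi$ thus amounts to equality of the twists together with simultaneous conjugacy of the factors. By Lemma 5.1(ii), the Levi subgroup of any one factor can be chosen so that its centre contains the cocharacters of all the others.

## 6 Proof of Theorem 3: basic homomorphisms

**Lemma 6.1.** *Let $G=G_2$ and $p=3$. Every $k$-irreducible subgroup $A_1$ is absolutely irreducible. A basic homomorphism with $L=G$ is principal in a subsystem subgroup $A_2$.*

*Proof.* By [St1, Theorem 1] and [T1], over $\bar k$ every subgroup $A_1$ is a factor of $A_1\tilde A_1$ or is diagonal in it. A factor is reducible over $k$, since its central involution is rational. So the first claim follows from [T1].

With distinct twists, the 7-dimensional module splits canonically as $4+3$. Thus $A_1\tilde A_1$ is defined over $k$, and $\mathfrak s$ lies in one factor and is reducible. With equal twists, $X$ fixes a unique line. This line is rational and non-singular, so $X<A_2$. ∎

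**Lemma 6.2.** *Let $G$ be simple, with $p$ bad and $(G,p)\ne(G_2,3)$. Let $(\mu,e)$ come from a distinguished optimal homomorphism into a subsystem subgroup $M$.*

(i) *Every root $\gamma$ satisfies $|\langle\gamma,\mu\rangle|\le2p$, with strict inequality if $\gamma\notin\mathbb Q\Phi_M$.*

(ii) *On the sum of the root spaces outside $\mathbb Q\Phi_M$, the map $\mathrm{ad}\,e$ is injective in $\mu$-weights at most $-2$.*

*Proof.* By the bound in Lemma 3.4(ii), each factor of $M$ is $A_{n-1}$ with $n\le p$, or is $D_4$ with $p=5$ and $e$ of type $D_4(a_1)$. Let $\mu_i,\gamma_i$ be the projections of $\mu,\gamma$ to a factor. For $A_{n-1}$, summing over its positive roots gives
$$|\langle\gamma,\mu_i\rangle|\le\sum_{\beta>0}\langle\gamma,\beta^\vee\rangle\langle\beta,\gamma^\vee\rangle=2n\frac{|\gamma_i|^2}{|\gamma|^2}\le2p\frac{|\gamma_i|^2}{|\gamma|^2}.$$
The last bound also holds for $D_4(a_1)$, whose three 8-dimensional modules restrict to $H$ as $4\oplus2$. Summing over the factors proves (i).

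For (ii), take $\mathfrak g_\chi$ outside $\mathbb Q\Phi_M$, and first let $p$ be odd. The $M$-composition factors of $\mathfrak g_\chi$ are tensor products of minuscule modules and, for short root factors in $F_4$, symmetric squares of natural modules. These are simple Weyl modules, so $\mathfrak g_\chi$ is their direct sum. They are tilting for $H$, being summands of tensor products of restricted simple modules. So $\mathfrak g_\chi$ is filtered by modules $W(n)$ with $n\le2p-1$. The kernel of $e$ on $W(n)$ has weights among $n$ and $2pj-n-2$ with $j\ge1$, all of which are at least $-1$.

Now let $p=2$, so that $\Phi_M=\{\pm\beta_i\}$ with the $\beta_i$ strongly orthogonal. Suppose that some $\langle\chi,\beta_i^\vee\rangle$ is odd. Then $[e,f_i]$ acts as $1$ on $\mathfrak g_\chi$ for a suitable $f_i\in\mathfrak g_{-\beta_i}$. Hence the kernel of $\mathrm{ad}\,e$ there equals its image, whose weights are at least $-3+2$.

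If all these pairings are even, the roots in $\chi$ are among $\delta$ and the $\delta\pm\beta_i$ with $\beta_i$ short, where $\delta\perp\Phi_M$. Only one index $i$ can occur, since otherwise $\beta_i+\beta_j$ would be a root. The only negative weight space is then $\mathfrak g_{\delta-\beta_i}$, and $e$ does not kill it. ∎

*Proof of Theorem 3.* We may assume that $G=L$ is simple and adjoint, and that $(G,p)\neq(G_2,3)$. By induction on $\dim G$, it is enough to show that $\theta$ is distinguished optimal in $G$, or that $X$ lies in a proper subsystem subgroup of maximal rank.

*Step 1: a subgroup in which $e$ is distinguished.* Start with $M=G$. Suppose that the centraliser of $(\lambda,e)$ in $\mathrm{Lie}(M_{\rm ad})$ contains a non-zero toral element. Replace $M$ by the preimage of the connected centraliser of the corresponding $\mu_p$. This is a smaller subgroup of maximal rank that still contains $\lambda$ and $e$. Repeat until there is no such element.

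Now $e$ is distinguished in $M$ over $\bar k$. Otherwise, a maximal torus through $\lambda$ of the stabiliser of $\bar ke$ in $M_{\rm ad}$ would contain a non-trivial torus fixing $e$. The non-nilpotent elements of the Lie centraliser would then form a non-empty open set, which has a $k$-point. A suitable $p$-power of that point generates a toral subalgebra, and this is spanned by toral elements because $k$ is separably closed.

It follows that the image of $\lambda$ in $M_{\rm ad}$ is determined by $e$, up to conjugacy under the centraliser of $e$. The $B_2$ case of Lemma 3.4(i) cannot occur, as the centre $\mu_2$ of $A_1^2$ would centralise $(\lambda,e)$. So $p$ is good for $M$, and $\lambda=\mu+z$. Here $(\mu,e)$ comes from a distinguished optimal homomorphism $\theta_M$, and $z$ is central in $M$.

*Step 2: $M$ is semisimple* (compare [MT, §3]). Suppose not. Let $\nu=z$ if $z\ne0$, and otherwise let $\nu$ be any non-zero central cocharacter of $M$. Write $f=\sum f_j$ according to $\nu$-weights. Both $e$ and $[e,f]$ have $\nu$-weight zero, so $[e,f_j]=0$ for $j>0$. Such an $f_j$ has $\mu$-weight at most $-2$.

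For bad $p$, Lemma 6.2(ii) gives $f_j=0$. For good $p$, the group $M$ is a Levi subgroup and Lemma 3.4(ii) gives the same conclusion; only root spaces are involved, so the isogeny type is immaterial. Hence $\mathfrak s\subset\mathrm{Lie}\,P(-\nu)$, a contradiction. In particular $\lambda=\mu$.

*Step 3: from $e$ to $\theta$.* If $\mathfrak g(2p)=0$, as happens when $M=G$, then $\theta=\theta_M$ by Lemma 3.3. So assume that $\mathfrak g(2p)\ne0$. Then $\theta|_B$ and $\theta_M|_B$ differ by an element of $\mathfrak g(2p)$.

For odd $p$, the Borel–de Siebenthal algorithm and the list of factors in Lemma 6.2 show that $M$ is in $(*)$. For odd $p$ we only ever pass to centralisers of subgroups $\mu_p$, so this also gives part (2) of the theorem. For $p=2$, the group $M$ is a product of groups $A_1$, and $G$ is orthogonal or is one of $G_2,F_4,E_7,E_8$. We first treat the following cases.

| $(G,p)$ | $(G_2,2)$ | $(F_4,3)$ | $(E_8,3)$ | $(E_8,5)$ | $(E_7,2)$ | $(E_8,2)$ |
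|---|---|---|---|---|---|---|
| $C_G(\lambda)'$ | $A_1$ | $A_1A_2$ | $A_7$ | $A_3A_4$ | $A_6$ | $D_7$ |

Each $\mathfrak g_\chi$ has as a tensor factor the natural module, or its dual, of a factor $A_{p-1}$. So it is a sum of homogeneous $e$-strings of length $p$. Counting strings, the kernel of $\mathrm{ad}\,e$ on $\mathfrak g_\chi(0)$ has dimension
$$\dim\mathfrak g_\chi(0)-\dim\mathfrak g_\chi(2)+\dim\mathfrak g_\chi(2p).$$
In $\mathfrak m=\mathrm{Lie}(M)$, the kernel on $\mathfrak m(0)$ is $\mathrm{Lie}\,Z(M)\neq0$, and $\dim\mathfrak m(0)=\dim\mathfrak m(2)$. Now $\mathfrak g^X$ is the kernel of the divided power $e^{(p)}:\mathfrak g(0)^e\to\mathfrak g(2p)$ belonging to $\theta$. Therefore
$$\dim\mathfrak g^X>\dim\mathfrak g(0)-\dim\mathfrak g(2)\ge0.$$
The last inequality holds because $\mu$ also comes from an $\mathrm{SL}_2$ in characteristic zero.

If $\mathfrak g^X$ contains a non-zero toral element, we are done. Otherwise it consists of nilpotent elements of $\mathfrak g(0)$. In the first five cases $C_G(\lambda)'$ is a product of groups $\mathrm{SL}_n$, so each of these elements lies in a Borel $k$-subalgebra. This contradicts Lemma 3.2. In the last case $\dim\mathfrak g^X>92-64$. So $\mathfrak g^X$ meets an $A_6$-parabolic subalgebra of $\mathfrak g(0)$, which has codimension 21, and we reach the same contradiction.

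For $(E_6,3)$ we may take $\theta_M=\tau_a$, with image in $F_4$. The plane $\mathfrak g(6)$ lies in $\mathrm{Lie}(F_4)$, so $X<F_4$ by Lemma 3.3. By the case $(F_4,3)$, the group $X$ centralises a subgroup $\mu_3$.

For $(F_4,2)$, the roots of $M$ and the roots of weight 4 are long, so $X<D_4$.

Finally, let $G$ be orthogonal with $p=2$, and let $(V,q)$ be its natural quadratic space. From $\theta_M$ we see that $V$ has weights $0,\pm2$, that $\dim V(-2)\ge2$, and that $e$ is injective on $V(-2)$. On $V(-2)$ put $b(v,v')=(v,e^{(2)}v')$. Invariance of $q$ under $u(t)$, together with $e^2=0$, shows that $b$ is symmetric and that $b(v,v)=q(ev)$. The vector $ev$ is fixed by $B$, hence by $X$, so $b$ is anisotropic.

Choose $v\ne0$ that is $b$-orthogonal to every $v'$ with $ev'\in V^\perp$. Then choose $w\in V(0)$ with $(w,ev')=b(v,v')$ for all $v'\in V(-2)$. We have $ew=e^{(2)}v$, so $\langle v,ev,w,e^{(2)}v\rangle$ is a non-degenerate $B$-stable subspace. Hence $X<\mathrm{SO}_4\times\mathrm{SO}_{\dim V-4}$. ∎

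**Lemma 6.3.** *Let $p$ be odd. No exotic homomorphism is a factor of an absolutely irreducible commuting product, and $\tau_1(H)$ is reducible over $k_0$.*

*Proof.* Over an algebraically closed field, in Step 1 we may take $M$ to be the centraliser of a maximal torus of $C_G(\lambda,e)$. Step 2 then gives $M=G$. With Lemmas 6.1 and 6.2(i), this shows that such a field admits no exotic homomorphism.

For $\tau_1$, and for an exotic homomorphism over $k$, the top weight space $\mathfrak g(2p)$ lies in a sum of $f$-strings of length $p$. So $\mathrm{ad}\,f$ is injective on it. If either claim failed, Lemma 5.1(iii) would produce an exotic homomorphism over an algebraically closed field. ∎

## 7 Proof of Theorem 4: the homomorphisms $\tau_a$

Put $\omega_a=\mathrm{dlog}\,a_1\wedge\dots\wedge\mathrm{dlog}\,a_d\in\Omega_k^d$. This is non-zero exactly when the $a_i$ are $p$-independent.

**Theorem 4.** *Let $M<G$ be in $(*)$. The image of $\tau_a$ is $k$-irreducible if and only if $\omega_a\neq0$, and then $\tau_a$ is exotic. Two such homomorphisms $\tau_a$ and $\tau_{a'}$ are conjugate if and only if $\mathbb F_p\,\omega_a=\mathbb F_p\,\omega_{a'}$.*

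The following lemma uses the specialisation argument of Kollár and Szabó [KS].

**Lemma 7.1.** *If $\omega_a\ne0$ and no non-trivial $k$-torus centralises $X=\tau_a(H)$, then $X$ is $k$-irreducible.*

*Proof.* The $a_i$ are algebraically independent over $k_0$, and $k$ is separable over $k_1=k_0(a_1,\dots,a_d)$. Suppose that $X$ is reducible over $k$. Then it is reducible over the separable closure of $k_1$, and by hypothesis it is not completely reducible there. Theorem 3.1, applied to the Galois group, gives a proper parabolic subgroup $P(a)\ge X$ defined over $k_1$.

Write $a_i=\alpha_i^p$ and $t(\alpha)=\prod\nu_i(\alpha_i)$. Then $\alpha\mapsto t(\alpha)^{-1}P(\alpha^p)t(\alpha)$ is a $\mu_p^d$-equivariant rational map from $\mathbb A^d$ to a flag variety, and its values contain $\tau_1(H)$. As the target is complete, we may restrict it successively to $\alpha_1=0,\dots,\alpha_d=0$. This gives a proper parabolic subgroup $Q$ containing $\tau_1(H)$ and $D$. Then $Q\cap M$ is a proper parabolic subgroup of $M=C_G(D)^\circ$. This is impossible, since $\tau_1(H)$ is irreducible in $M$. ∎

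*Proof of Theorem 4.* If $X=\tau_a(H)$ is $k$-irreducible, then $\tau_a$ is exotic by Lemma 5.1(iii), as in Lemma 6.3. If $d=1$ and $\omega_a=0$, then $\tau_a$ is conjugate to $\tau_1$. This is reducible by Lemma 6.3, or by [T1, Corollary 5] for $G_2$. We assume $\omega_a\ne0$ in Cases 1 and 2.

*Case 1: $(G_2,2)$, $(F_4,3)$ and $(E_8,5)$.* The $H$-modules $\mathfrak g_\chi$ are $1\otimes3$, $2\otimes T(4)$ and $4\otimes T(6)$ respectively. They have no fixed vectors, so $\mathfrak g^X=\mathrm{Lie}(D)$. A non-trivial torus centralising $X$ would contain $D$, and so would lie in the finite group $C_M(X)$. Thus Lemma 7.1 applies.

An element conjugating $\tau_a$ to $\tau_{a'}$ normalises $D$, hence $M$. The conjugacy statement now follows from Section 2. The same argument shows that $C_G(X)(k)=1$.

*Case 2: $(E_6,3)$.* Write $F_4=\mathrm{Aut}(J)$, where $J=M_3(k)^{\oplus3}$ is the first Tits construction with parameter $a$ [KMRT, §39]. Up to conjugacy, $\tau_a$ acts by conjugation on all three summands through the module $2$. So $J^X=K_a$. On this subfield the cubic norm is $z\mapsto z^3$ and the trace form vanishes.

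Let $\mathrm{Str}$ be the group of norm similarities of $J$, so that $E_6(k)=\mathrm{Str}(k)/k^*$. We claim that
$$C_{\mathrm{Str}}(X)(k)\cong K_a^*,\quad\text{where $z$ acts on $K_a$ by multiplication and has multiplier $z^3$.}\tag{1}$$
A similarity of the form $z^3$ on $K_a$ is multiplication by its value at $1$. If that value is $1$, the centralising element lies in $F_4(k)$ and is trivial by Case 1. The operator $U_z$ centralises $X$ and acts on $K_a$ as $z^2$, and every element of $K_a$ is a square. This proves (1).

By (1), the only $k$-torus of $\mathrm{Str}$ centralising $X$ consists of scalars, so Lemma 7.1 applies. Also by (1), a similarity conjugating $\tau_a$ to $\tau_{a'}$ can be modified so as to fix $1\in J$. So the classes are the same as in $F_4$.

*Case 3: $(E_8,3)$.* Write the parameters as $(a,b)$, and put
$$K=k[x,y]/(x^3-a,\ y^3-b),\qquad\omega=\mathrm{dlog}\,x\wedge\mathrm{dlog}\,y\in\Omega^2_{K/k}.$$
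We first identify $\mathfrak g^X$ with the Lie algebra of $k$-derivations of $K$ that preserve $\omega$. This is a form of the $p$-envelope of a Block algebra.

Begin with $\tau_1$, which lifts to characteristic zero. Each of the eight modules $\mathfrak g_\chi$ is $2\otimes2\otimes2$, and its fixed line is spanned by the determinant tensor $v_\chi$. For independent $\chi,\chi'$, the bracket contracts one pair of tensor factors and wedges another. The identity
$$\sum_{i,j,l}\epsilon_{ijm}\,\epsilon_{ljn}\,\epsilon_{ilr}=\pm\epsilon_{mnr}$$
shows that $[v_\chi,v_{\chi'}]$ is a 3-adic unit times $v_{\chi+\chi'}$.

In characteristic zero the $v_\chi$ span the Lie centraliser. It is reductive of dimension 8 with trivial centre, so it is $\mathfrak{sl}_3$. As $D$ has no fixed vectors on it, the grading is the Pauli grading. So after rescaling, the structure constants lie in $\{0,\pm1\}$ and are congruent to $\det(\chi,\chi')$ modulo 3. The valuations $n_\chi$ of the scaling factors satisfy $n_\chi+n_{\chi'}=n_{\chi+\chi'}$ for independent pairs. Summing over $\chi'$ in a coset of $\langle\chi\rangle$ gives $n_\chi=0$.

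Hence in characteristic 3 we have $\mathfrak g^X=\mathrm{Lie}(D)\oplus\bigoplus kv_\chi$, with $[v_\chi,v_{\chi'}]=\det(\chi,\chi')v_{\chi+\chi'}$. After twisting by $(a,b)$, these become the relations among
$$x\partial_x,\qquad y\partial_y,\qquad x^iy^j(i\,y\partial_y-j\,x\partial_x),$$
which span the derivations preserving $\omega$. The centre is trivial, so the $p$-maps agree as well. The cube of the last element is $a^ib^j$ times a toral element. Thus the pair $(\mathfrak g^X,\mathrm{Lie}(D))$ determines $(a,b)$ up to cubes and $\mathrm{GL}_2(\mathbb F_3)$.

If $\omega_{(a,b)}=0$, then $K$ contains an element $z$ with $z^3=0$ and $z\,dz\neq0$. The Hamiltonian derivation of $z^2$ is then non-zero and nilpotent. Since $C_G(\lambda)'=\mathrm{SL}_8$, Lemma 3.2 shows that $X$ is reducible.

Now let $\omega_{(a,b)}\ne0$, so that $K$ is a field. A non-zero nilpotent derivation $\partial$ of $K$ has $\partial z=1$ for some $z$. If $\partial$ preserved $\omega$, then $\omega=d\,\iota_\partial(z\omega)$ would be exact, which it is not. So $\mathfrak g^X$ has no non-zero nilpotent elements. A $k$-torus centralising $X$ therefore acts trivially on $\mathfrak g^X$, lies in $C_M(X)$, and is trivial. Lemma 7.1 applies.

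For conjugacy, let $\mathfrak d\subset\mathfrak g^X$ be any 2-dimensional toral subalgebra. Its eigenvectors give $K=k(x',y')$ with $\mathfrak d=\langle x'\partial_{x'},y'\partial_{y'}\rangle$. Both $\omega$ and $\omega'=\mathrm{dlog}\,x'\wedge\mathrm{dlog}\,y'$ are $\mathfrak d$-invariant, so $\omega'=c\omega$ with $c\in k^*$. The inverse Cartier operator fixes logarithmic forms modulo exact ones, so $c^3=c$. Under the cubing isomorphism $K\to k^3(a,b)$, the equation $\omega'=\pm\omega$ is equivalent to $\omega_{(x'^3,y'^3)}=\pm\omega_{(a,b)}$. If $\tau_{(a',b')}$ is conjugate to $\tau_{(a,b)}$, take for $\mathfrak d$ the corresponding conjugate of $\mathrm{Lie}(D)$. Reading off cubes as above gives $\omega_{(a',b')}=\pm\omega_{(a,b)}$.

Conversely, this equation forces $a',b'\in k^3(a,b)$. Their cube roots $x',y'\in K$ give such a subalgebra $\mathfrak d$, and so a subgroup $\mu_3^2$ centralising $X$. Its connected centraliser is semisimple, hence of type $A_2^4$. The group $X$ is irreducible in it, and the length of $\lambda$ excludes field twists, so $X$ is principal in it. Reading off cubes shows that its parameters there are $(a',b')$, up to cubes and $\mathrm{GL}_2(\mathbb F_3)$. ∎

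## 8 Proof of Theorem 1

In this section $p$ is odd and $G$ is simple and adjoint. Since $H(k)\to\mathrm{PGL}_2(k)$ is surjective, the classes of $A_1$ subgroups are the classes of homomorphisms with $d\phi\ne0$. By Theorem 2 we must classify tuples of commuting basic homomorphisms that generate a $k$-irreducible subgroup $Y$. We may treat the members of a tuple in any order.

**Lemma 8.1.** *Let $(G,p)\neq(G_2,3)$, and let $\theta$ be basic and not exotic.*

(i) *Up to conjugacy, $\theta$ is determined by $L$ and the geometric $L$-orbit of $e$, and is defined over $k_0$.*

(ii) *Let $Y'$ be a smooth connected subgroup of $C=C^0(\theta(H))$. Over either $k$ or $\bar k$, the group $\theta(H)Y'$ is irreducible if and only if $C$ is semisimple and $Y'$ is irreducible in $C$.*

*Proof.* By Theorem 3, $\theta$ is distinguished optimal in $L$. Its centraliser in $L$ is smooth, by Lemmas 3.3 and 3.4(ii). This gives (i), and shows that $C$ is defined over the perfect field $k_0$.

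If $\theta(H)Y'$ is irreducible, then $C$ is reductive by Lemma 3.2, and $Y'$ lies in no $P(\nu)$ with $\nu$ a non-zero cocharacter of $C$. Conversely, $\theta(H)$ is completely reducible over both fields, by Theorem 3.1(ii). So every parabolic subgroup containing it is $P(\nu)$ with $\nu$ in $C$. ∎

**Lemma 8.2.** *A $k$-irreducible $X$ is absolutely irreducible if and only if none of its factors is exotic.*

*Proof.* One direction is Lemma 6.3. Suppose that no factor is exotic. By Lemma 6.1 we may assume $(G,p)\ne(G_2,3)$. All weights of the factors are less than $2p$. By Lemmas 8.1 and 5.1(iii), the homomorphisms $\theta_2,\dots,\theta_n$ are basic and not exotic in $C^0(\theta_1(H))$. Induction, applied to the simple factors of this group, and Lemma 8.1(ii) show that $Y$ is absolutely irreducible. So is $X$, by Lemma 5.1(iii) and Theorem 2 over $\bar k$. ∎

Suppose now that some factor $\theta$ is exotic. By Theorem 3 and Lemma 6.2(i), its Levi subgroup $L$ has a simple factor occurring in $(*)$. If $L=G$ there are no other factors, and Theorem 4 gives rows 1, 2, 6 and 8.

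Otherwise $p=3$, the group $G$ is $E_7$ or $E_8$, and $L$ has a factor $E_6$. Here each non-exotic factor is principal in a Levi subgroup $A_2^iA_1^j$, and its cocharacter has squared length $8i+2j$. By Lemma 3.3 its centraliser is that of $(\lambda,e)$, which is given in [LS2, Chapter 22].

**The case $G=E_7$.** There is exactly one other factor. Its cocharacter is orthogonal to $E_6$ and has $2$ as a weight, so it is even of squared length 6. This factor therefore has type $(3A_1)''$, with centraliser $F_4$. Lemma 8.1 and row 1 give row 3.

**The case $G=E_8$.** The other cocharacters lie in the maximal torus $S$ of the subgroup $A_2$ centralising $E_6$. Write such a cocharacter as $(l_1,l_2,l_3)$ with $\sum l_i=0$. Its weights on $\mathfrak g/\mathrm{Lie}(E_6S)$ are the $l_i-l_j$, once each, and the $\pm l_i$, 27 times each.

The weights are at most 6, and $2$ must occur. Odd weight spaces have even dimension, since the Weyl element and the invariant form make them symplectic. Up to order and sign this leaves four possibilities.

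- *Some factor has cocharacter $(2,-1,-1)$.* It has type $3A_1$, so it is $\tilde A_1<G_2$, with centraliser $A_1F_4$. The remaining factors are irreducible in $A_1F_4$ over $k$ but not over $\bar k$. So exactly one of them projects non-trivially to $F_4$, as some $\tau_a$. Exactly one, possibly the same one, projects non-trivially to $A_1$. This gives row 4.
- *Some factor has cocharacter $(1,0,-1)$.* Its centraliser is $E_7$. By row 3 there is a factor of type $3A_1$, and we are in the previous case.
- *Some factor has cocharacter $(2,0,-2)$.* It is principal in $A_2$, with centraliser $E_6.2$, where $E_6$ is simply connected. The only other factor is some $g_b\tau_a$, by row 2. By (1), for fixed $\langle a\rangle$ the classes under the simply connected group correspond to $b\in k^*/K_a^{*3}$. The graph automorphism fixing $F_4$ inverts $b$. This gives row 5.
- *All other cocharacters have type $(4,-2,-2)$.* No two of these are orthogonal, so there is just one other factor $\eta$, with cocharacter $\kappa$. Its weight space of weight 2 is the $A_1E_6$-module $(k\oplus k)\otimes J$. If $L'=E_6A_1$, then $\theta$ has only odd weights on this module and cannot commute with $\eta$. So $L'=E_6$, and we may take $\theta=\tau_a$.

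In rows 3–5 the factors are visibly basic, so Lemma 8.1 and Theorem 2 show that the listed subgroups are $k$-irreducible. The next lemma settles the last case and gives row 7.

**Lemma 8.3.** *Fix $a\notin k^{*3}$, and let $X_a=\tau_a(H)<E_6<E_8$. Consider the basic $\eta$ that commute with $\tau_a$, have cocharacter of type $(4,-2,-2)$, and make $X_a\eta(H)$ $k$-irreducible. Their classes under $C_G(X_a)(k)$ are represented without repetition by a family $\eta_{a,x}$ with $x\in k\oplus k$.*

*Proof.* Using the group $G_2$ that centralises $F_4$, we may fix $\kappa=(4,-2,-2)$. Grade $\mathfrak g$ by $\kappa$, and put $K=K_a$. Then $\mathfrak g(6)$ is a plane fixed by $X_a$, and $e=e_\eta$ is a pair
$$(z_1,z_2)\in\mathfrak g(2)^{X_a}=K\oplus K.$$
The two summands have $S$-weights $\alpha_1$ and $\alpha_2$, whose sum is a positive multiple of $\kappa$. By (1), the group $\Gamma=C_G(X_a,\kappa)(k)$ is $(\mathrm{GL}_2(k)\times K^*)/k^*$, acting naturally.

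Call $e$ *generic* if $z_1,z_2$ are linearly independent over $k$. The group $K^*/k^*$ acts simply transitively on the planes in $K$. So $\Gamma$ acts simply transitively on the generic vectors.

Since $\eta$ is exotic, $(\mathrm{ad}\,e)^2$ maps $\mathfrak g(2)$ onto $\mathfrak g(6)$, by the string decomposition in Step 3. A non-generic $e$ is $\Gamma$-conjugate to some $(z,0)$, and for this vector the image misses the $S$-weight $\alpha_1+2\alpha_2$. So $e$ is generic, and we may take $e=(1,a^{1/3})$.

The commutators of the $S$-root groups in $R_u(P(\kappa))$ are given by the cross product and the trace form of $J$ [TW, (16.8)]. The trace form vanishes on $K$. So the root elements with coordinates in $K$ for $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ generate a Heisenberg group. Exponentiating $e$ in it gives a homomorphism $B\to G$ commuting with $X_a$. By Lemma 3.3(ii), the homomorphisms with this $\kappa$ and $e$ form a family $\beta_x$ with $x\in\mathfrak g(6)$, and all of them commute with $X_a$. They are pairwise non-conjugate under $\Gamma$. It remains to show that each extends to an $\eta$ as in the statement.

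Let $P$ be a proper parabolic subgroup containing $X_a$ and $\kappa$, with $e\in\mathrm{Lie}(P)$. We claim that
$$\text{the sum of the $\kappa$-weights on $\mathrm{Lie}\,R_u(P)$ is positive.}\tag{2}$$
As $X_a$ is $k$-cr, $P$ contains a maximal torus of $C^0(X_a)$ through $\kappa$. After conjugating by $\Gamma$, which keeps $e$ generic, this torus is $S$. Since $X_a$ is $k$-irreducible in $E_6$, we get $P\ge E_6S$. Hence $P=P(\nu)$, where $\nu$ is a cocharacter of $S$ proportional to the sum of the roots of $R_u(P)$. Both $z_i$ are non-zero, so $\langle\alpha_i,\nu\rangle\ge0$ for $i=1,2$. These values are not both zero, which proves (2).

Consider the $G$-bundle $H\times^BG$ on $\mathbb P^1$ defined by $\beta_x$. By the Grothendieck–Harder theorem [An], it is induced from $\mathcal O(1)$ by a cocharacter. If it is non-trivial, its Harder–Narasimhan reduction is stable under $H(k)$ and $X_a(k)$. The fibre at the base point is then a proper parabolic subgroup $P\ge X_a\beta_x(B)$ for which $H\times^B\mathrm{Lie}\,R_u(P)$ has positive degree. A $B$-weight $n$ contributes degree $-n$, so this contradicts (2). The bundle is therefore trivial, and the action of $H$ on it extends $\beta_x$ to a homomorphism $\eta_{a,x}:H\to G$. This commutes with $X_a$, by Lemma 3.3(i).

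The weights of an $H$-module sum to zero, so (2) shows that $X_a\eta_{a,x}(H)$ is $k$-irreducible. If $\eta_{a,x}$ were not basic, Lemma 5.1 would give a non-zero cocharacter $\nu$ centralising $X_a$, $\kappa$ and $e$. But (2) cannot hold for both $P(\nu)$ and $P(-\nu)$. ∎

It remains to count the classes in Theorem 1(1). The subgroup $X_0$ is defined over $k_0$, and $Z$ is finite [T1, Lemma 3.2]. By Lemma 3.2 over $\bar k$, the algebra $\mathrm{Lie}(Z)$ has no non-zero nilpotent elements. So $Z^\circ$ is diagonalisable [DG, IV, §3], and it is the connected centre of the semisimple maximal rank subgroup $C_G(Z^\circ)^\circ$. The Borel–de Siebenthal algorithm gives the following.

- If $p=3$ and $X_0<A_2^4$, then $Z^\circ=\mu_3^2$.
- Otherwise $Z^\circ=\mu_p$ if $X_0$ lies in a maximal rank subsystem subgroup $A_2$, $A_2\tilde A_2$, $A_2^3$, $A_2A_5$, $A_2E_6$ or $A_8$ with $p=3$, or $A_4^2$ with $p=5$.
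- In all other cases $Z^\circ=1$.

As $G$ is smooth and $k$ is separably closed, the classes correspond to $H^1_{\rm fppf}(k,Z)=H^1_{\rm fppf}(k,Z^\circ)/Z(\bar k)$. Kummer theory completes the proof of Theorem 1. ∎

## 9 Corollaries

*Proof of Corollary 2.* In $G_2$, two commuting basic factors generate $A_1\tilde A_1$, and then $X$ is absolutely irreducible by [T1]. A single factor is some $\tau_a$, by Theorem 3, and Theorem 4 applies. Its image is $\mathrm{PGL}_2$, whose $k$-automorphisms are inner, so classes of homomorphisms and of subgroups agree.

In $E_6$, the cocharacter of a factor $\theta$ is a sum of $m\le4$ orthogonal coroots. If $m\le3$, it has an odd weight on $\mathfrak g$. Then $X$ centralises the non-central subgroup $\theta(\mu_2)$, and so lies in $A_1A_5$ or $D_5T_1$. It is reducible, because $H$ has no 6-dimensional simple module when $p=2$.

So every factor has $m=4$, a Levi subgroup of type $D_4$, and a cocharacter of squared length 8. The coroot lattice orthogonal to $D_4$ has quadratic form $4(u^2+uv+v^2)$, which does not represent 8. Hence there is only one factor, and $X$ lies in a proper Levi subgroup. ∎

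*Proof of Corollary 1.* By Theorem 1 and Corollary 2, we need only give examples in $F_4$, $E_7$ and $E_8$ when $p=2$. Let $W$ be the bilinear space $\langle1,a\rangle$, where $a$ is not a square.

In $F_4$, let $\theta$ map to the Levi factor $L'=\mathrm{Sp}_4$ via $1\otimes W$. In $E_7$ and $E_8$, let it map to $L'=D_4$ via $T(2)\otimes W$, where $T(2)=M_2(k)$ carries the determinant form. As $W$ is anisotropic, $\mathfrak s$ stabilises no non-zero totally singular subspace. So $\theta$ is basic. Over $\bar k$ it is reducible in $L'$.

In each case $L'$ commutes with a product $R$ of long root subgroups $A_1$ that contains the central torus of $L$. A parabolic $k$-subgroup containing $\theta(H)R$ therefore contains $L'R$, and so equals $G$. Multiplying $\theta$ by the factors of $R$, with distinct positive twists, gives the required subgroup by Theorem 2. ∎

*Proof of Corollary 3.* Theorem 3.1(i), applied to the Galois group, shows that $X$ is completely reducible over the separable closure. So it is irreducible in a minimal Levi subgroup containing it. Apply Theorem 1 to the exceptional factors of this Levi subgroup. For the classical factors, Theorem 3 and Lemma 8.2 give absolute irreducibility. ∎
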